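\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\ff}{\mathbb{F}_2}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}

\title{On the growth of the $u$-invariant in finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Leep's bound for the $u$-invariant of a finite extension
of a field $F$ is attained in degree 3 for every even value of $u(F)$,
and in degree 2 for every value divisible by 4. We also show that a
multiquadratic extension can multiply the $u$-invariant by a factor
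arbitrarily close to 2. It follows that Leep's bounds for systems of
two and of three quadratic forms are optimal for every even value
of $u(F)$.
\end{abstract}

\section{Introduction}

Let $F$ be a field of characteristic different from 2 and let $u(F)$
be the supremum of the dimensions of anisotropic quadratic forms
over $F$. A theorem of Leep \cite{Le} states that
\begin{equation}\label{leep}
u(L)\leq \frac{d+1}{2}\,u(F)
\end{equation}
for every field extension $L/F$ of degree $d$. The case $d=2$ goes
back to Elman and Lam \cite{EL}. How much of this growth can really
occur is an old problem; see \cite[XI.6, XIII.6]{La} for background.
Our aim is to solve it in degrees 2 and 3 for even $u$-invariants.
We show that for $d=2,3$ and even numbers $2\leq m\leq m'$, the
inequality (\ref{leep}) is the only obstruction to the existence of an
extension of degree $d$ with $u(F)=m$ and $u(L)=m'$
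(see Theorem~\ref{pairs}).

The closest earlier results are due to Leep and Merkurjev \cite{LM}
and to Min\'a\v{c} and Wadsworth \cite{MW}. They produced extensions
in which an even $u$-invariant increases by 2, for instance from 4
to 6 in degree 2. Passing to Laurent series doubles both
$u$-invariants. To our knowledge, equality in (\ref{leep}) with
$d=2,3$ was known only when $u(F)$ is a power of 2, and no tower of
quadratic extensions with $u(L)>\frac32u(F)$ was known.

We obtain our examples from a statement about all finite separable
extensions of a single field (see Theorem~\ref{main}). For every even
$m\geq2$ there is a field $F$ with $u(F)=m$ such that $u(L)\geq 2m$
whenever the Galois closure of $L/F$ is not a $2$-extension, and
$$
u(L)\geq 2m-2\left\lceil m/2^{s+1}\right\rceil
$$
whenever $L/F$ is multiquadratic of degree $2^s$. The same field gives
extremal systems of two and of three quadratic forms
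(see Theorem~\ref{systems}). We do not treat odd $u$-invariants, and we
do not decide whether $u(L)>2u(F)$ is possible in degree $d\geq4$.

The fields are built by Merkurjev's method of iterated function fields
of quadrics \cite{Me2}. As in \cite{LM} and \cite{MW}, one makes forms
over the base field isotropic while keeping a division algebra over
the extension. The idea of preserving a whole family of lower bounds
for indices occurs in the work of Becher and Bing\"ol
\cite[Sect.~4]{BB}, who apply it to the multiples of one Brauer class.
The family used here consists of the sums of Galois conjugates of a
class. If an algebra contains a Clifford algebra coming from the base
field, then so do its conjugates, and this common factor cancels in
the product of two of them. This allows us to protect algebras whose
degree is nearly the square of the degree of the Clifford algebra.

Section~\ref{prelim} collects the facts we need about indices and group
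rings. The construction is carried out in Section~\ref{growth}, and
Section~\ref{optimal} draws the consequences for Leep's bounds.

\section{Preliminary Lemmas}\label{prelim}

\begin{ntt}\label{rho}
All fields have characteristic different from 2. Quadratic forms are
non-degenerate, except for the members of a system in
Section~\ref{optimal}. We write $\Br_2(K)$ for the $2$-torsion of the
Brauer group of a field $K$. For $x\in\Br_2(K)$ define the integer
$\rho(x)$ by
$$
\ind x=2^{\rho(x)}.
$$
The following properties are standard.
\begin{itemize}
\item $\rho(x+y)\leq\rho(x)+\rho(y)$, and $\rho(gx)=\rho(x)$ for every
automorphism $g$ of $K$.
\item Under a field extension $\rho$ does not increase. It drops by at
most 1 in a quadratic extension and does not change in a purely
transcendental one.
\item If $K'$ is the union of a chain of extensions $K_\alpha$ of $K$,
then $\rho(x_{K'})=\min_\alpha\rho(x_{K_\alpha})$.
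\end{itemize}
\end{ntt}

\begin{ntt}\label{merk}
We use two theorems of Merkurjev. The first \cite{Me1} says that every
element of $\Br_2(K)$ is the Clifford invariant of an even-dimensional
form of trivial signed discriminant.

For the second, let $q$ be a form of dimension $2n+1\geq3$ over $K$ and
let $K(q)$ be the function field of its projective quadric. The even
Clifford algebra $C_0(q)$ is central simple of degree $2^n$, and its
class lies in $\Br_2(K)$. The index reduction theorem
(\cite{Me2}, see also \cite[\S30]{EKM}) says that a central division
$K$-algebra $D$ ceases to be a division algebra over $K(q)$ if and only
if $D$ has a $K$-subalgebra isomorphic to $C_0(q)$.
\end{ntt}

\begin{lem}\label{ulem}
If $x\in\Br_2(K)$ is non-zero, then $u(K)\geq2\rho(x)+2$.
\end{lem}

\begin{proof}
Take a form with Clifford invariant $x$ as in \ref{merk} and let
$\varphi$ be its anisotropic part. It has the same invariants, so
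$\dim\varphi=2s>0$. Since the signed discriminant is trivial, the
Clifford algebra of $\varphi$ is isomorphic to $M_2(B)$ for a central
simple algebra $B$ of degree $2^{s-1}$ \cite[V.2]{La}. Thus
$\rho(x)\leq s-1$.
\end{proof}

\begin{lem}\label{droplem}
Let $q$ be a form of dimension $2n+1\geq3$ over $K$ and let $c$ be the
class of $C_0(q)$. Suppose that $x\in\Br_2(K)$ and the integer $r$
satisfy
$$
\rho(x)\geq r>\rho(x_{K(q)}).
$$
Then $r\geq n$ and $\rho(x+c)=r-n$.
\end{lem}

\begin{proof}
Choose an extension $K'/K$ of degree at most 2 over which $q$ is
isotropic. Then $K'(q)/K'$ is purely transcendental, so
$$
\rho(x_{K(q)})\geq\rho(x_{K'(q)})=\rho(x_{K'})\geq\rho(x)-1.
$$
Hence $\rho(x)=r$. Let $D$ be the division algebra of degree $2^r$ in
the class $x$. It does not remain a division algebra over $K(q)$, so it
contains $C_0(q)$ by \ref{merk}. The double centralizer theorem gives
$D\cong C_0(q)\otimes_KD'$, where $D'$ is a central division algebra of
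degree $2^{r-n}$. The class of $D'$ is $x+c$.
\end{proof}

\begin{ntt}\label{height}
Let $G$ be a finite group and let $I$ be the augmentation ideal of the
group ring $\ff[G]$. Define the {\it height} of $z\in\ff[G]$ by
$$
h(z)=\min\{j\geq0\mid I^jz=0\},
$$
where $I^0=\ff[G]$, and put $h(z)=\infty$ if there is no such $j$.
Only $z=0$ has height 0. We agree that $\infty-1=\infty$.
\end{ntt}

\begin{lem}\label{heightlem}
For every non-zero $z\in\ff[G]$ there is a $g\in G$ with
$h((g-1)z)=h(z)-1$.
\end{lem}

\begin{proof}
The elements $g-1$ span $I$. Hence $I^jz=\sum_gI^{j-1}(g-1)z$ for all
$j\geq1$. As $G$ is finite, this gives $h(z)=1+\max_gh((g-1)z)$.
\end{proof}

\begin{ntt}\label{length}
Let $L/F$ be a finite separable extension. Choose a finite Galois
extension $E/F$ containing $L$, and put $G=\Gal(E/F)$ and $H=\Gal(E/L)$.
We set
$$
z_H=\sum_{g\in H}g\qquad\text{and}\qquad\ell(L/F)=h(z_H).
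$$
The left ideal generated by $z_H$ is isomorphic to the permutation
module $\ff[G/H]$. So $\ell(L/F)$ is the least $j$ such that $I^j$
annihilates $\ff[G/H]$. In particular it does not depend on the choice
of $E$.
\end{ntt}

\begin{lem}\label{lengthlem}
\begin{enumerate}
\item[\rm (i)] If the Galois closure of $L/F$ is not a $2$-extension,
then $\ell(L/F)=\infty$.
\item[\rm (ii)] If $L/F$ is multiquadratic of degree $2^s$, $s\geq0$,
then $\ell(L/F)=s+1$.
\item[\rm (iii)] If $L/F$ is cyclic of degree $2^s$, then
$\ell(L/F)=2^s$.
\end{enumerate}
\end{lem}

\begin{proof}
Take for $E$ the Galois closure, so that $G$ acts faithfully on
$\ff[G/H]$. If $I^j$ annihilates this module, then so does
$(g-1)^{2^j}=g^{2^j}-1$ for every $g\in G$, and $G$ is a $2$-group.
This proves (i). In cases (ii) and (iii) we have $z_H=1$, and $\ff[G]$
is isomorphic to
$$
\ff[X_1,\dots,X_s]/(X_1^2,\dots,X_s^2),\quad\text{respectively}\quad
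\ff[X]/(X^{2^s}),
$$
with $I$ generated by the variables.
\end{proof}

\begin{ntt}\label{numbers}
Let $m=2n$ and $m'=2n'$ be even integers with $2\leq m\leq m'\leq2m$.
For $j\geq1$ put $e_j=\lceil m/2^j\rceil$, and put $e_\infty=0$.
For $1\leq j\leq\infty$ define
$$
b_j=2m-2e_j,\qquad r_j=\min(m-e_j,\,n')-1.
$$
Thus $2r_j+2=\min(b_j,m')$ and $r_j\geq0$. Note that $b_1=m$ and
$b_\infty=2m$, and that $b_2=2\lfloor3m/4\rfloor$ is the largest even
integer not exceeding $\frac32m$.
\end{ntt}

\begin{lem}\label{numlem}
We have $r_1<n$, and $r_j<n'$ for all $j$. For $2\leq j\leq\infty$ we
have
$$
2(r_j-n)<r_{j-1}.
$$
\end{lem}

\begin{proof}
The first two claims are immediate, since $e_1=n$. From
$e_{j-1}\leq2e_j$ we get
$$
2(r_j-n)\leq m-2e_j-2<m-e_{j-1}-1.
$$
From $n'\leq m$ we get
$$
2(r_j-n)\leq2n'-2-m<n'-1.
$$
The smaller of the two right-hand sides is $r_{j-1}$.
\end{proof}

\section{The Growth Theorem}\label{growth}

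\begin{ntt}\label{setup}
Fix $m$ and $m'$ as in \ref{numbers} and a finite separable field
extension $L_0/F_0$.

Recall that an extension $K'/K$ is {\it regular} if $K'\otimes_K\bar K$
is a field, where $\bar K$ is an algebraic closure of $K$. Function
fields of geometrically integral varieties are regular. Regularity is
preserved by towers, by unions of chains and by finite extension of
the base field. If $K'/K$ is regular and $E/K$ is finite Galois with
group $G$, then $E\otimes_KK'$ is a Galois field extension of $K'$ with
group $G$, and the map $\Br_2(E)\to\Br_2(E\otimes_KK')$ is
$\ff[G]$-linear. In particular, the number $\ell$ of \ref{length} is
unchanged by a regular extension of the base field.
\end{ntt}

This section is occupied by the proof of our main result.

\begin{thm}\label{main}
There is a regular extension $F/F_0$ such that
\begin{enumerate}
\item[\rm (i)] $u(F)=m$;
\item[\rm (ii)] $u(L)\geq\min(b_{\ell(L/F)},\,m')$ for every finite
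separable extension $L/F$;
\item[\rm (iii)] $u(L_0\otimes_{F_0}F)\leq m'$.
\end{enumerate}
\end{thm}

\begin{ntt}\label{large}
In what follows $K$ denotes a regular extension of $F_0$, and $L_K$
denotes the field $L_0\otimes_{F_0}K$. Let $\mathcal{E}(K)$ be the
collection of the finite Galois extensions $E/K$ which split $L_0$,
that is, for which $L_0\otimes_{F_0}E$ is a product of copies of $E$.

Let $E\in\mathcal{E}(K)$ have Galois group $G$. We call a class
$x\in\Br_2(E)$ {\it large} if
$$
\rho(zx)\geq r_{h(z)}\quad\text{for every non-zero }z\in\ff[G].
$$
We call an extension $K'/K$ {\it admissible} if it is regular and if,
for every $E\in\mathcal{E}(K)$, every large class over $E$ remains large
over $E\otimes_KK'$.

A tower of two admissible extensions is admissible. By \ref{rho},
purely transcendental extensions are admissible, and so is the union of
a chain of admissible extensions of $K$.
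\end{ntt}

We first produce large classes.

\begin{lem}\label{genlem}
For every $E\in\mathcal{E}(K)$ there is a purely transcendental
extension $K'/K$ with $K'\neq K$ such that $E\otimes_KK'$ carries a
large class.
\end{lem}

\begin{proof}
Let $\omega_1,\dots,\omega_d$ be a basis of $E$ over $K$ and let
$G=\Gal(E/K)$. Adjoin to $K$ independent variables $s_{i\nu}$ and
$t_{i\nu}$, where $1\leq i\leq m$ and $1\leq\nu\leq d$. Call the
resulting field $K'$. In $E'=E\otimes_KK'$ consider the elements
$$
\alpha_i=\sum_\nu\omega_\nu s_{i\nu},\qquad
\beta_i=\sum_\nu\omega_\nu t_{i\nu}.
$$
The matrix $(g\omega_\nu)_{g,\nu}$ is invertible. Hence the $2md$
elements $g\alpha_i$, $g\beta_i$ are algebraically independent over $E$
and generate $E'$.

Let $x$ be the sum of the classes of the quaternion algebras
$(\alpha_i,\beta_i)$, $1\leq i\leq m$. A non-zero $z\in\ff[G]$ is the
sum of the elements of a non-empty subset $S$ of $G$, and $zx$ is the
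class of
$$
\bigotimes_{g\in S}\ \bigotimes_{i=1}^m\ (g\alpha_i,g\beta_i).
$$
A tensor product of quaternion algebras whose entries are distinct
variables of a rational function field is a division algebra. So
$\rho(zx)\geq m>r_j$ for all $j$.
\end{proof}

The next statement is the main step.

\begin{prop}\label{keyprop}
Let $q$ be a form of dimension $m+1$ over $K$. Then $K(q)/K$ is
admissible.
\end{prop}

\begin{proof}
The extension is regular because $\dim q\geq3$. Let $E\in\mathcal{E}(K)$
have group $G$ and let $x\in\Br_2(E)$ be large. Denote by
$c\in\Br_2(E)$ the class of $C_0(q_E)$. Since $q$ is defined over $K$,
we have $gc=c$ for all $g\in G$.

Suppose that $x$ is not large over $E\otimes_KK(q)=E(q)$. Then there is
a non-zero $z\in\ff[G]$, of height $j$ say, such that the class $y=zx$
satisfies
$$
\rho(y)\geq r_j>\rho(y_{E(q)}).
$$
Lemma~\ref{droplem}, applied over $E$, gives
$$
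r_j\geq n\qquad\text{and}\qquad\rho(y+c)=r_j-n.
$$
As $r_1<n$, we have $j\geq2$. By Lemma~\ref{heightlem} there is a
$g\in G$ such that $z'=(g-1)z$ has height $j-1$. In particular
$z'\neq0$. Since $gc=c$ and all classes are $2$-torsion,
$$
z'x=gy+y=g(y+c)+(y+c).
$$
Now $x$ is large over $E$. Therefore
$$
r_{j-1}\leq\rho(z'x)\leq2\rho(y+c)=2(r_j-n),
$$
which contradicts Lemma~\ref{numlem}.
\end{proof}

\begin{lem}\label{weillem}
Let $q$ be a form of dimension $m'+1$ over $L_K$. There is an
admissible extension $K'/K$ such that $q$ is isotropic over $L_{K'}$.
\end{lem}

\begin{proof}
Let $Q$ be the projective quadric of $q$ and let $Y=R_{L_K/K}(Q)$ be its
Weil restriction. For $E\in\mathcal{E}(K)$ the variety $Y_E$ is the
product of the quadrics $Q\times_{L_K,\sigma}E$, where $\sigma$ runs
through the $K$-embeddings of $L_K$ in $E$. Hence $Y$ is geometrically
integral and $K'=K(Y)$ is regular over $K$. The generic point of $Y$
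lies in $Y(K')=Q(L_{K'})$, so $q$ is isotropic over $L_{K'}$.

The field $E\otimes_KK'=E(Y)$ is obtained from $E$ by passing
successively to the function fields of finitely many forms of dimension
$2n'+1$. Since $r_j<n'$, Lemma~\ref{droplem} shows that an inequality
$\rho(y)\geq r_j$ survives each of these steps. Thus large classes
remain large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We attach to each $K$ an admissible extension $K^+$, in two steps.

First apply Lemma~\ref{genlem} to all $E\in\mathcal{E}(K)$ lying in a
fixed separable closure of $K$, using disjoint sets of variables. This
gives a purely transcendental extension $K^\circ/K$ such that every
$E\otimes_KK^\circ$ carries a large class.

Next, well-order the set consisting of the diagonal forms of dimension
$m+1$ over $K$ and the diagonal forms of dimension $m'+1$ over $L_K$.
Starting from $K^\circ$, make these forms isotropic one after another,
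by Proposition~\ref{keyprop} for the first kind and by
Lemma~\ref{weillem} for the second. At limit ordinals take unions. By
\ref{large} and transfinite induction, the resulting field $K^+$ is
admissible over $K^\circ$, hence over $K$.

Now put $F_{i+1}=F_i^+$ for $i\geq0$ and $F=\bigcup_iF_i$. The field $F$
is admissible over each $F_i$ and each $F_i^\circ$. Every form over $F$
or $L_F$ is defined at a finite stage. Hence
$$
u(F)\leq m\qquad\text{and}\qquad u(L_F)\leq m',
$$
which proves (iii).

To prove (ii), let $L/F$ be finite separable and put $j=\ell(L/F)$.
Choose $E\in\mathcal{E}(F)$ containing $L$, and let $G=\Gal(E/F)$ and
$H=\Gal(E/L)$. For $i$ large enough we have $E=E_i\otimes_{F_i}F$ with
$E_i\in\mathcal{E}(F_i)$. The field $E_i\otimes_{F_i}F_i^\circ$ carries a
large class and $F/F_i^\circ$ is admissible. So $E$ carries a large
class $x$. The corestriction $y=\cores_{E/L}(x)\in\Br_2(L)$ satisfies
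$y_E=z_Hx$. Therefore
$$
\rho(y)\geq\rho(z_Hx)\geq r_j.
$$
If $r_j\geq1$, Lemma~\ref{ulem} gives $u(L)\geq2r_j+2=\min(b_j,m')$.

If $r_j=0$, we only need a non-square in $L$. Put $L_i=E_i^H$, so that
$L=L_i\otimes_{F_i}F$. Let $t$ be one of the variables adjoined in the
construction of $F_i^\circ$. Then $F$ is regular over $F_i(t)$, so $L$ is
regular over $L_i(t)$. Hence $t$ is not a square in $L$ and
$u(L)\geq2$. This proves (ii).

Finally, (ii) for $L=F$ gives $u(F)\geq b_1=m$, and (i) follows.
\end{proof}

\section{Optimality of Leep's bounds}\label{optimal}

We now specialize Theorem~\ref{main}. Let $k$ be an arbitrary field of
characteristic different from 2. Throughout this section we take
$F_0=k(t_1,t_2,\dots)$. This field has a Galois extension with group
$S_d$ for every $d$, namely the splitting field of the general
polynomial of degree $d$. It also has multiquadratic extensions of
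every degree $2^s$.

\begin{thm}\label{pairs}
Let $m$ and $m'$ be positive even integers.
\begin{enumerate}
\item[\rm (i)] There is a cubic extension $L/F$ with $k\subset F$,
$u(F)=m$ and $u(L)=m'$ if and only if $m\leq m'\leq2m$.
\item[\rm (ii)] Suppose $m\leq m'$. There is a quadratic extension $L/F$
with $k\subset F$, $u(F)=m$ and $u(L)=m'$ if and only if
$m'\leq\frac32m$.
\item[\rm (iii)] If $m\leq m'\leq2m-2\lceil m/2^{s+1}\rceil$, there is a
multiquadratic extension $L/F$ of degree $2^s$ with $k\subset F$,
$u(F)=m$ and $u(L)=m'$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds in (i) and (ii) are necessary by (\ref{leep}). The
lower bound in (i) is necessary because anisotropic forms stay
anisotropic in extensions of odd degree, by Springer's theorem
\cite[VII.2.7]{La}.

Conversely, choose a separable extension $L_0/F_0$ of the required type.
Let $F$ be the field of Theorem~\ref{main} and put
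$L=L_0\otimes_{F_0}F$. By Lemma~\ref{lengthlem}, the number
$j=\ell(L/F)$ equals $\infty$, $2$ and $s+1$ in the three cases. In each
case the hypothesis says that $m'\leq b_j$ (see \ref{numbers}). So
Theorem~\ref{main} gives $u(F)=m$ and $u(L)=m'$.
\end{proof}

\begin{ntt}
For example, the $u$-invariant can go from 6 to 12 in a cubic
extension, from 12 to 18 in a quadratic one, and from 8 to 14 in a
biquadratic one. It can go from $m$ to $2m-2$ in a multiquadratic
extension of degree $2^s$ as soon as $2^{s+1}\geq m$. Hence no constant
$C<2$ satisfies $u(L)\leq Cu(F)$ for all multiquadratic extensions.
\end{ntt}

\begin{ntt}\label{sysnot}
For $r\geq1$ let $u_r(F)$ be the supremum of the dimensions of the
$F$-vector spaces carrying $r$ quadratic forms without a common
non-trivial zero. Thus $u_1(F)=u(F)$. The inequality (\ref{leep}) comes
from the following two estimates of Leep \cite{Le}:
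\begin{equation}\label{leepsys}
[L:F]\,u(L)\leq u_{[L:F]}(F),\qquad
u_r(F)\leq u_{r-1}(F)+r\,u(F).
\end{equation}
For the first, compose an anisotropic form over $L$ with the coordinate
functions of a basis of $L/F$. For the second, suppose that $r$ forms
are given on a space $V$ with $\dim V>u_{r-1}(F)+r\,u(F)$. Let $W$ be a
subspace of dimension $i\leq u(F)$ on which the first $r-1$ forms vanish,
and let $W^\perp$ be their common orthogonal to $W$. Then
$\dim W^\perp/W\geq\dim V-ri>u_{r-1}(F)$, so $W$ can be enlarged. We
reach a subspace of dimension $u(F)+1$, and the last form has a
non-trivial zero in it.

The second estimate gives Leep's bound
$u_r(F)\leq\frac{r(r+1)}2\,u(F)$. It is optimal for $r=2$ and $r=3$ at
every even value of $u(F)$:
\end{ntt}

\begin{thm}\label{systems}
For every even $m\geq2$ there is a field $F\supset k$ with
$$
u(F)=m,\qquad u_2(F)=3m,\qquad u_3(F)=6m.
$$
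Moreover, $u_r(F)\geq2rm$ for all $r\geq3$, and the rational function
field $F(t)$ satisfies $u(F(t))\geq4m$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} with $L_0=F_0$ and $m'=2m$. Let $r\geq3$. Since
$F/F_0$ is regular, $F$ has a separable extension $L$ of degree $r$ whose
Galois closure has group $S_r$. Then $\ell(L/F)=\infty$, so
$u(L)\geq2m$. By (\ref{leepsys}) we get $u_r(F)\geq2rm$. In particular,
$$
6m\leq u_3(F)\leq u_2(F)+3m\leq u(F)+2m+3m=6m,
$$
and equality holds throughout.

For the last claim take $r=3$ and write $L=F[t]/(f)$. Choose an
anisotropic diagonal form of dimension $2m$ over $L$ and lift its
coefficients to $F[t]$. Call the lifted form $\varphi$. Both residue
forms of $\varphi\perp f\varphi$ at the $f$-adic valuation are
anisotropic. Hence this form of dimension $4m$ is anisotropic
over $F(t)$.
\end{proof}

\end{document}
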